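# Optimal model reduction for symmetric second order systems – An Adamyan–Arov–Krein theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many degrees of freedom are needed to approximate a damped mechanical system with $m$ co-located inputs and outputs. To this end we introduce computable invariants $\tau_1\ge\tau_2\ge\dots$ of the transfer function, which take over the role of the Hankel singular values. No symmetric second order model of order $r$ has an $H^\infty$ error below $\tau_{r+1}$. Conversely, we construct models of order $r+m$ with positive definite mass, damping and stiffness matrices that obey a Glover-type error bound at the level $\tau_{r+1}$. Analogous bounds hold in the gap metric. For the impedance, we determine the optimal Hankel norm error exactly. Finally, we show that second order projection methods admit no such guarantee.

## 1. Introduction

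This article concerns mechanical systems with force inputs and co-located velocity outputs,
$$M\ddot p(t)+D\dot p(t)+Kp(t)=Bu(t),\qquad y(t)=B^\top\dot p(t). \tag{1.1}$$
Here $M,D,K\in\mathbb R^{n\times n}$ are symmetric, $M,K>0$, $D\ge0$, and $B\in\mathbb R^{n\times m}$. We call $n$ the *order*, and write $\mathcal M_n$ for the set of transfer functions $G(s)=sB^\top(s^2M+sD+K)^{-1}B$ of such systems. Structure-preserving model reduction replaces (1.1) by a system of the same kind and of order $r\ll n$. The basic problem is to find the size of
$$e_r(G):=\inf\{\|G-\tilde G\|_\infty:\ \tilde G\in\mathcal M_r\},$$
and to construct models that come close to it.

For unstructured models this is settled by the theory of Adamyan, Arov and Krein [1] and Glover [6]. An error of at most $\tau$ requires as many states as there are Hankel singular values $\sigma_i>\tau$. That many states suffice for a Hankel norm error of at most $\tau$, and for an $H^\infty$ error of at most $\sum_{\sigma_i\le\tau}\sigma_i$.

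Several kinds of singular values have been proposed for second order systems [3, 9, 12, 13], but the resulting methods come without error bounds; see the survey [2] and, for recent developments, [14]. Optimization-based methods [17] perform well, but do not certify how far they are from the optimum. The closest earlier work is by Dorschky, Reis and Voigt [4], who obtain a gap metric bound from positive real balanced truncation [8]. Their damping matrix can be indefinite, which they leave as an open problem, and their reduced order can double if the real zeros are unfavorably arranged. The only general lower bound we know of is $e_r\ge\sigma_{2r+1}$, which ignores the structure.

**The results in a nutshell.** Let $[\mathcal A,\mathcal B,\mathcal C]$ be an asymptotically stable first order realization of $G$. Let $X$ be its cross Gramian [5], that is, $\mathcal AX+X\mathcal A+\mathcal B\mathcal C=0$. With $\lambda_j$ denoting the $j$th largest positive eigenvalue, we set
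$$\tau_j(G):=\sup_{\alpha>0}\lambda_j\big(X(\alpha I+\mathcal A)(\alpha I-\mathcal A)^{-1}\big),\qquad \rho_r(G):=\tau_{r+1}+\sum_{\sigma_i\le\tau_{r+1}}\sigma_i. \tag{1.2}$$
We prove the following.

a) For every $r$ (Theorem 5.1),
$$\tau_{r+1}(G)\le e_r(G),\qquad e_{r+m}(G)\le2\rho_r(G).$$
The upper bound is constructive and yields $\tilde M,\tilde D,\tilde K>0$.

b) Corresponding lower and upper bounds hold in the gap metric, without any stabilizability or semi-simplicity assumption (Theorem 5.2).

c) Let $Z$ be the proper part of the impedance $G^{-1}$ after removing its pole at zero. The optimal Hankel norm error of $Z$ over all models of order $r+m$ is exactly $\tau_{r+1}(-Z)$ (Theorem 5.3).

d) There are systems that can be reduced to order one almost without error, whereas every projected model up to a prescribed order is essentially no better than the zero model (Theorem 6.3).

Statement a) is the second order counterpart of Glover's theory. Let $\nu(\tau)$ be the number of $\tau_j>\tau$. An error of at most $\tau$ requires order $\nu(\tau)$, and order $\nu(\tau)+m$ suffices to come arbitrarily close to the bound $2(\tau+\sum_{\sigma_i\le\tau}\sigma_i)$. The construction has three steps.

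*Step 1:* We show that the order of a mechanical model bounds the number of positive eigenvalues of each member of a one-parameter family of Hankel operators. This gives the lower bounds.

*Step 2:* We show that one particular all-pass dilation minimizes all these numbers simultaneously. This is the central point of the article.

*Step 3:* We restore passivity, and find mass, damping and stiffness matrices by means of a Finsler lemma for subspaces.

**Outline of the article.** Section 2 introduces the values $\tau_j$. Section 3 solves the underlying approximation problem, and Section 4 recovers the second order structure. The main theorems follow in Section 5. Section 6 treats sharpness and projection methods, and Section 7 summarizes the numerical procedure.

**Notation.** We write $\operatorname{ind}_+$ and $\operatorname{ind}_-$ for the numbers of positive and negative eigenvalues. We set $\lambda_j=0$ if there are fewer than $j$ positive eigenvalues. A real rational matrix is *stable* if it is proper and has no poles in the closed right half-plane. By $\mathcal F$ we denote the set of stable $m\times m$ functions with $F=F^\top$.

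For $F\in\mathcal F$ we put $F_\infty:=F(\infty)$. The Hankel operator $\Gamma_F$ on $L^2(0,\infty;\mathbb R^m)$ has the kernel $\mathcal Ce^{\mathcal A(t+t')}\mathcal B$. Its singular values are $\sigma_i(F)$, and $\|F\|_{\mathrm H}:=\sigma_1(F)\le\|F\|_\infty$.

We call $F\in\mathcal F$ *uniformly positive real* if $F(\mathrm i\omega)+F(\mathrm i\omega)^*>0$ for all $\omega\in\mathbb R\cup\{\infty\}$. The inequality then extends to the closed right half-plane, and $F^{-1}$ is uniformly positive real as well.

## 2. Symmetric systems and their second order Hankel values

A *symmetric realization* of $F\in\mathcal F$ is a representation
$$F(s)=F_\infty+\mathcal C(sS-H)^{-1}\mathcal C^\top \tag{2.1}$$
with real symmetric $S,H$ and invertible $S$. We set $\mathcal A:=S^{-1}H$ and $\mathcal B:=S^{-1}\mathcal C^\top$. Every $F\in\mathcal F$ has a minimal symmetric realization [19], [7, Sec. II.3.2]. State space transformations act on $S$ and $H$ by congruence.

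For $\alpha>0$ let
$$(T_\alpha u)(t):=2\alpha\int_0^te^{-\alpha(t-t')}u(t')\,\mathrm dt'-u(t).$$
This filter has the transfer function $(\alpha-s)/(\alpha+s)$, so it is an isometry of $L^2(0,\infty;\mathbb R^m)$. If $\mathcal A$ is Hurwitz, put
$$\mathcal Ru:=\int_0^\infty e^{\mathcal At}\mathcal Bu(t)\,\mathrm dt,\qquad \Phi_\alpha:=(\alpha I+\mathcal A)(\alpha I-\mathcal A)^{-1}.$$
Fubini's theorem gives $\mathcal RT_\alpha=\Phi_\alpha\mathcal R$, and hence
$$\Gamma_F=\mathcal R^*S\mathcal R,\qquad \Gamma_FT_\alpha=\mathcal R^*S\Phi_\alpha\mathcal R. \tag{2.2}$$
The first factorization is well known; see, e.g., [16]. Since $S\Phi_\alpha$ is symmetric, $\Gamma_FT_\alpha$ is self-adjoint. Its nonzero eigenvalues are those of $X\Phi_\alpha$, where $X=\mathcal R\mathcal R^*S$ is the cross Gramian. The following definition therefore agrees with (1.2).

**Definition 2.1.** The *second order Hankel values* and the *second order index* of $F\in\mathcal F$ are
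$$\tau_j(F):=\sup_{\alpha>0}\lambda_j(\Gamma_FT_\alpha),\qquad \kappa(F):=\max_{\alpha>0}\operatorname{ind}_+(\Gamma_FT_\alpha).$$
We set $\nu_F(\tau):=\#\{j:\tau_j(F)>\tau\}$ and define $\rho_r(F)$ as in (1.2).

Thus $\kappa(F)\le r$ if and only if $\tau_{r+1}(F)=0$. None of these quantities depends on $F_\infty$.

**Lemma 2.2.** *Let $F,W\in\mathcal F$.*

a) *We have $|\tau_j(F)-\tau_j(W)|\le\|F-W\|_{\mathrm H}$. In particular, $\kappa(W)\le r$ implies $\|F-W\|_{\mathrm H}\ge\tau_{r+1}(F)$.*

b) *We have $\sigma_{2j-1}(F)\le\tau_j(F)\le\sigma_j(F)$.*

c) *Every symmetric realization of $F$ satisfies $\operatorname{ind}_+(\Gamma_FT_\alpha)\le\operatorname{ind}_+(\alpha S+H)$. If the realization is minimal, then equality holds, and both numbers equal $\operatorname{ind}_+(S\Phi_\alpha)$.*

d) *If $F^{-1}\in\mathcal F$, then $\kappa(-F^{-1})\le\kappa(F)+m$.*

*Proof.* Statement a) and the upper bound in b) follow from the min-max principle, since $T_\alpha$ is an isometry. As $\Phi_\alpha\to I$ for $\alpha\to\infty$ and $\Phi_\alpha\to-I$ for $\alpha\to0$, we have $\tau_j\ge\lambda_j(\pm\Gamma_F)$. Among any $2j-1$ nonzero eigenvalues of $\Gamma_F$, at least $j$ have the same sign. This proves b).

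For a minimal realization, $\mathcal R$ is onto, so $\operatorname{ind}_+(\Gamma_FT_\alpha)=\operatorname{ind}_+(S\Phi_\alpha)$. The principal square root $Y$ of $\alpha I-\mathcal A$ is a real polynomial in $\mathcal A$. Hence $Y^\top S\Phi_\alpha Y=S\Phi_\alpha Y^2=\alpha S+H$, which gives the equality in c).

For an arbitrary realization, restrict the forms $S$ and $H$ to the controllable subspace. The radical of the restricted form $S$ is the unobservable part of this subspace, and it lies in the radical of the restricted form $H$. The forms induced on the quotient constitute a minimal symmetric realization. Restriction does not increase $\operatorname{ind}_+$, so c) follows.

Finally, the Woodbury formula gives
$$F^{-1}(s)=F_\infty^{-1}-F_\infty^{-1}\mathcal C(sS-H_\times)^{-1}\mathcal C^\top F_\infty^{-1},\qquad H_\times:=H-\mathcal C^\top F_\infty^{-1}\mathcal C. \tag{2.3}$$
Since $H-H_\times$ has rank at most $m$, statement d) follows from c). ∎

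Next we describe the impedance of (1.1); compare [4, Sec. 5]. Let $\operatorname{rank}B=m$. Choose an $M$-orthonormal basis of $\ker B^\top$ and append the columns of $M^{-1}B(B^\top M^{-1}B)^{-1}$. In this basis, a block Cholesky factorization of $K$ yields
$$M=\begin{bmatrix}I&0\\0&M_0\end{bmatrix},\quad D=\begin{bmatrix}D_{11}&D_{12}\\D_{21}&D_{22}\end{bmatrix},\quad K=\begin{bmatrix}L_1\\L_2\end{bmatrix}\begin{bmatrix}L_1\\L_2\end{bmatrix}^\top+\begin{bmatrix}0&0\\0&K_0\end{bmatrix},\quad B=\begin{bmatrix}0\\I_m\end{bmatrix}, \tag{2.4}$$
with $M_0,K_0>0$ and $L_1$ square and invertible. Now $G^{-1}$ is the Schur complement of the leading block in $sM+D+s^{-1}K$. This gives $G^{-1}(s)=sM_0+s^{-1}K_0+Z(s)$, where
$$Z(s)=D_{22}-\begin{bmatrix}L_2&D_{21}\end{bmatrix}\begin{bmatrix}-sI&L_1^\top\\L_1&sI+D_{11}\end{bmatrix}^{-1}\begin{bmatrix}L_2^\top\\D_{12}\end{bmatrix}. \tag{2.5}$$
We call $Z$ the *interior impedance*. It is proper and regular at zero, so $G$ determines $M_0$, $K_0$ and $Z$. It is stable if $D_{11}>0$. Like $G^{-1}$, it has a positive semidefinite Hermitian part on the imaginary axis.

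**Lemma 2.3.**

a) *If $G\in\mathcal M_r$ is stable, then $\kappa(G)\le r$.*

b) *If (1.1) has order $r+m$, $\operatorname{rank}B=m$, and $Z$ is stable, then $\kappa(-Z)\le r$.*

*Proof.* A symmetric realization of $G$ is given by
$$S=\operatorname{diag}(-K,M),\qquad H=-\begin{bmatrix}0&K\\K&D\end{bmatrix},\qquad \mathcal C=\begin{bmatrix}0&B^\top\end{bmatrix}.$$
Formula (2.5) gives one of $-Z$. In both cases $\alpha S+H$ has size $2r$ and a negative definite leading $r\times r$ block. Now apply Lemma 2.2 c). ∎

## 3. Hankel norm approximation with prescribed second order index

We use the following result.

**Theorem 3.1** ([6, Cor. 9.3]). *For every stable rational matrix $F$ there is a constant matrix $F_0$ with $\|F-F_0\|_\infty\le\sum_i\sigma_i(F)$.*

If $F\in\mathcal F$, then $F_0^\top$ and $\overline{F_0}$ satisfy the same bound. By convexity, $F_0$ can thus be chosen real and symmetric.

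The approximant in the next theorem is Glover's all-pass dilation [6] at a suboptimal level, with the free unitary parameter equal to the identity. Statements a) and b) belong to his theory, and we verify them for the formulas used here. The new statement is c).

**Theorem 3.2.** *Let $F\in\mathcal F$, and let $\tau>0$ differ from all $\sigma_i=\sigma_i(F)$. Then there is an $F_\tau\in\mathcal F$ of McMillan degree at most $k:=\#\{i:\sigma_i>\tau\}$ such that*

a) $\|F-F_\tau\|_{\mathrm H}\le\tau$;

b) $\|F-F_\tau\|_\infty\le\tau+\sum_{\sigma_i<\tau}\sigma_i$;

c) $\kappa(F_\tau)=\nu_F(\tau)$.

*Proof.* Take a minimal symmetric realization, say of dimension $N$. Transform it so that $\mathcal R\mathcal R^*=I$ and $S$ is diagonal. After a diagonal scaling, $S$ is a signature matrix and $\mathcal R\mathcal R^*=\Sigma$ is diagonal. By (2.2), the diagonal entries of $\Lambda:=S\Sigma$ are the nonzero eigenvalues of $\Gamma_F$, and those of $\Sigma$ are the $\sigma_i$. The Lyapunov equation for $\Sigma$ becomes
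$$H\Lambda+\Lambda H+\mathcal C^\top\mathcal C=0. \tag{3.1}$$

Define the invertible diagonal matrix
$$\hat S:=S(\Lambda-\tau I)(\Lambda+\tau I)^{-1}=S-2\tau(\Sigma+\tau S)^{-1}, \tag{3.2}$$
and set
$$\hat F(s):=F_\infty-\tau I+\mathcal C(s\hat S-H)^{-1}\mathcal C^\top,\qquad \hat{\mathcal A}:=\hat S^{-1}H,\qquad \hat{\mathcal B}:=\hat S^{-1}\mathcal C^\top.$$
By (3.1), the diagonal matrices $\hat P:=\Lambda\hat S^{-1}$ and $\hat Q:=\Lambda\hat S$ satisfy
$$\hat{\mathcal A}\hat P+\hat P\hat{\mathcal A}^\top=-\hat{\mathcal B}\hat{\mathcal B}^\top,\qquad \hat{\mathcal A}^\top\hat Q+\hat Q\hat{\mathcal A}=-\mathcal C^\top\mathcal C,\qquad \hat P\hat Q=\Sigma^2. \tag{3.3}$$
Their $i$th diagonal entries are positive if $\sigma_i>\tau$, and negative otherwise.

*Step 1: $\hat{\mathcal A}$ has $k$ eigenvalues in the open left half-plane and $N-k$ in the open right half-plane.*

Suppose that $Hv=\mathrm i\omega\hat Sv$ with $\omega\in\mathbb R$ and $v\neq0$. Then (3.1) gives $\|\mathcal Cv\|^2=-2\operatorname{Re}(v^*\Lambda Hv)=0$, and consequently $H\Lambda v=-\Lambda Hv$. It follows that
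$$H(\Lambda-\tau I)v=-(\Lambda+\tau I)Hv=-\mathrm i\omega S(\Lambda-\tau I)v.$$
This is impossible because $\mathcal A$ is Hurwitz.

By (3.3), $\hat Q$ is positive semidefinite on the stable invariant subspace of $\hat{\mathcal A}$ and negative semidefinite on the antistable one. Since $\hat Q$ is invertible with $k$ positive eigenvalues, these subspaces have dimensions at most $k$ and $N-k$. This proves the claim.

The two subspaces are $\hat S$-orthogonal, because $\hat{\mathcal A}$ is $\hat S$-self-adjoint. In an adapted basis, $\hat S$ and $H$ therefore become $\operatorname{diag}(S_{\mathrm s},S_{\mathrm u})$ and $\operatorname{diag}(H_{\mathrm s},H_{\mathrm u})$. Accordingly,
$$\hat F=F_\infty-\tau I+F_{\mathrm s}+F_{\mathrm u},$$
where $F_{\mathrm s}$ is stable, $F_{\mathrm u}$ is antistable, and both are symmetric.

*Step 2: We have $\|F(\mathrm i\omega)-\hat F(\mathrm i\omega)\|_2=\tau$ for all real $\omega$.*

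Let $s=\mathrm i\omega$ and $u\in\mathbb C^m$. Define $x,\hat x$ by $(sS-H)x=\mathcal C^\top u=(s\hat S-H)\hat x$, and put $d:=x-\hat x$. Then
$$(F(s)-\hat F(s))u=\mathcal Cd+\tau u,\qquad Hd=s(Sx-\hat S\hat x).$$
Using (3.1) and $\bar s=-s$, we obtain
$$\|\mathcal Cd\|^2=-2\operatorname{Re}(d^*\Lambda Hd)=-2\operatorname{Re}\big(s\,x^*\Lambda(S-\hat S)\hat x\big),$$
$$\operatorname{Re}(u^*\mathcal Cd)=\operatorname{Re}\big(x^*(s\hat S-H)\hat x-x^*(\bar sS-H)\hat x\big)=\operatorname{Re}\big(s\,x^*(S+\hat S)\hat x\big).$$
By (3.2), $\Lambda(S-\hat S)=\tau(S+\hat S)$. Hence $\|\mathcal Cd+\tau u\|=\tau\|u\|$.

Constant and antistable terms do not contribute to a Hankel operator. Therefore $\|F-F_{\mathrm s}\|_{\mathrm H}\le\tau$.

*Step 3: Proof of a) and b).*

In the adapted basis, (3.3) shows that the trailing diagonal blocks of $\hat P$ and $\hat Q$ are $-P_{\mathrm u}$ and $-Q_{\mathrm u}$, where $P_{\mathrm u},Q_{\mathrm u}\ge0$ are the Gramians of a realization of $F_{\mathrm u}(-s)$. Let $\sigma_j^{\mathrm u}$ be the square roots of the eigenvalues of $P_{\mathrm u}Q_{\mathrm u}$. For $\mu\in(0,\tau)$ different from all $\sigma_i$ and $\sigma_j^{\mathrm u}$, we have
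$$\operatorname{ind}_-\begin{bmatrix}\hat P&\mu I\\\mu I&\hat Q\end{bmatrix}=N-k+\#\{i:\mu<\sigma_i<\tau\},$$
$$\operatorname{ind}_-\begin{bmatrix}-P_{\mathrm u}&\mu I\\\mu I&-Q_{\mathrm u}\end{bmatrix}=N-k+\#\{j:\sigma_j^{\mathrm u}>\mu\}.$$
The first matrix decouples into $2\times2$ blocks with determinants $\sigma_i^2-\mu^2$, which gives the first identity. The second identity follows by a Schur complement if $P_{\mathrm u}>0$. It follows by continuity in general, since the matrix is invertible.

The change of basis acts on the first matrix by congruence, after which the second matrix is a principal submatrix of it. Thus $\#\{j:\sigma_j^{\mathrm u}>\mu\}\le\#\{i:\mu<\sigma_i<\tau\}$. For $\mu$ close to $\tau$ this shows that all $\sigma_j^{\mathrm u}<\tau$. Integration over $\mu$ then gives $\sum_j\sigma_j^{\mathrm u}\le\sum_{\sigma_i<\tau}\sigma_i$.

Let $F_0$ be the real symmetric constant from Theorem 3.1 for $F_{\mathrm u}(-s)$. By Step 2, the function
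$$F_\tau:=F_\infty-\tau I+F_0+F_{\mathrm s}$$
satisfies a) and b).

*Step 4: An inertia identity.*

By (2.2), the number of eigenvalues of $\Gamma_FT_\alpha$ that exceed $\tau$ is
$$n_\alpha:=\operatorname{ind}_+(S\Phi_\alpha-\tau\Sigma^{-1}).$$
Note that $\max_\alpha n_\alpha=\nu_F(\tau)$. Let $\ell$ be the number of diagonal entries of $\Lambda$ in $(-\tau,0)$. We claim that
$$\operatorname{ind}_+(\alpha\hat S+H)=n_\alpha+\ell\quad\text{whenever }\alpha S+H\text{ is invertible.} \tag{3.4}$$

For invertible symmetric matrices $P$ and $Q$, the two Schur complements of $\left[\begin{smallmatrix}P&I\\I&Q\end{smallmatrix}\right]$ give
$$\operatorname{ind}_+P+\operatorname{ind}_+(Q-P^{-1})=\operatorname{ind}_+Q+\operatorname{ind}_+(P-Q^{-1}). \tag{3.5}$$
We apply this to the pairs
$$(P_1,Q_1):=\Big(\alpha S+H,\ \frac{\Sigma+\tau S}{2\alpha\tau}\Big),\qquad (P_2,Q_2):=\big(S\Phi_\alpha,\ \tau^{-1}\Sigma\big).$$
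By Lemma 2.2 c), $\operatorname{ind}_+P_1=\operatorname{ind}_+P_2$. Moreover,
$$2\alpha(Q_1-P_1^{-1})=\tau^{-1}\Sigma+S-2\alpha(\alpha I+\mathcal A)^{-1}S=\tau^{-1}\Sigma-\Phi_\alpha^{-1}S=Q_2-P_2^{-1}.$$
So the left-hand sides of (3.5) agree for the two pairs. By (3.2), the right-hand sides are $N-\ell+\operatorname{ind}_+(\alpha\hat S+H)$ and $N+n_\alpha$. This proves (3.4).

*Step 5: Proof of c).*

Let $k_\pm$ be the number of diagonal entries of $\pm\Lambda$ that exceed $\tau$. Then $k_++k_-=k$ and $\operatorname{ind}_+\hat S=k_++\ell$. From $\|F-F_{\mathrm s}\|_{\mathrm H}\le\tau$ and (2.2) we get
$$\operatorname{ind}_\pm S_{\mathrm s}\ge\operatorname{ind}_\pm\Gamma_{F_{\mathrm s}}\ge k_\pm.$$
As $S_{\mathrm s}$ has size $k$, equality holds, and hence $\operatorname{ind}_+S_{\mathrm u}=\ell$.

The matrix $\alpha S_{\mathrm u}+H_{\mathrm u}$ is invertible for all $\alpha\ge0$, because $S_{\mathrm u}^{-1}H_{\mathrm u}$ is antistable. It therefore has the inertia of $S_{\mathrm u}$. Now (3.4) gives
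$$\operatorname{ind}_+(\alpha S_{\mathrm s}+H_{\mathrm s})=n_\alpha\quad\text{for all but finitely many }\alpha>0. \tag{3.6}$$
Positive eigenvalues persist under small changes of $\alpha$. So the left-hand side is at most $\nu_F(\tau)$ for all $\alpha>0$, and Lemma 2.2 c) yields $\kappa(F_\tau)\le\nu_F(\tau)$. Conversely, $\tau_j(F)>\tau$ implies $\tau_j(F_\tau)>0$ by a) and Lemma 2.2 a). ∎

Letting $\tau$ decrease to $\tau_{r+1}(F)$ and using Lemma 2.2 a), we arrive at the following result.

**Corollary 3.3.** *For all $F\in\mathcal F$ and $r\ge0$,*
$$\inf_{W\in\mathcal F,\ \kappa(W)\le r}\|F-W\|_{\mathrm H}=\tau_{r+1}(F),\qquad \inf_{W\in\mathcal F,\ \kappa(W)\le r}\|F-W\|_\infty\le\rho_r(F).$$

## 4. Construction of second order realizations

We now turn functions of small index into mechanical systems. The first lemma extends Finsler's lemma from vectors to subspaces. It is a real, one-sided relative of the theorem of Li and Sze [11]. The pairing of real eigenvalues in its proof goes back to [10] and is also used in [4].

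**Lemma 4.1.** *Let $P,Q\in\mathbb R^{2r\times2r}$ be symmetric with $\operatorname{ind}_\pm P=r$. Assume that $\operatorname{ind}_-(Q-tP)\ge r$ for all $t\in\mathbb R$. Then there is a $V\in\mathbb R^{2r\times r}$ with $V^\top PV=0$ and $V^\top QV<0$.*

*Proof.* The $r$th smallest eigenvalue of $Q-tP$ is negative, continuous in $t$, and tends to $-\infty$ as $|t|\to\infty$. The assumption therefore persists if $Q$ is slightly increased, and it suffices to prove the conclusion for the increased matrix. The discriminant of the characteristic polynomial of $P^{-1}Q$ is a nonzero polynomial in $Q$. So we may assume that $P^{-1}Q$ has simple eigenvalues.

By the real canonical form [7, Sec. I.5], the pair $(P,Q)$ is congruent to a direct sum of $r-q$ pairs
$$\left(\begin{bmatrix}0&1\\1&0\end{bmatrix},\begin{bmatrix}-b&a\\a&b\end{bmatrix}\right),\qquad b>0,$$
and of scalar pairs $(1,\mu_j^+)$ and $(-1,-\mu_j^-)$, where $\mu_1^\pm<\dots<\mu_q^\pm$. Each $2\times2$ block contributes exactly one negative eigenvalue to $Q-tP$. The assumption thus reads
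$$\#\{j:\mu_j^+<t\}+\#\{j:\mu_j^->t\}\ge q.$$
Choosing $t=\mu_j^-$ gives $\mu_j^+<\mu_j^-$.

As columns of $V$, take the first unit vector of each $2\times2$ block and, for each $j$, the sum of the unit vectors belonging to $\mu_j^+$ and $\mu_j^-$. Then $V^\top PV=0$, and $V^\top QV$ is diagonal with entries $-b$ and $\mu_j^+-\mu_j^-$. ∎

**Proposition 4.2.** *Let $F\in\mathcal F$ be uniformly positive real with $\kappa(F)\le r$. Then there are uniformly positive real $F'\in\mathcal F$, arbitrarily close to $F$ in $H^\infty$ and of no larger McMillan degree, with the following property. For all $M_0,K_0>0$, the function*
$$\big(sM_0+s^{-1}K_0+F'(s)^{-1}\big)^{-1}$$
*is the transfer function of a system (1.1) of order $r+m$ with $M,D,K>0$.*

*Proof.* For every symmetric realization with Hurwitz $\mathcal A$, the matrix $H-\alpha S$ is invertible for all $\alpha\ge0$. Hence
$$\operatorname{ind}_\pm(H-\alpha S)=\operatorname{ind}_\mp S\qquad(\alpha\ge0). \tag{4.1}$$

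*Step 1: We add decoupled states, as in [4].*

Take a minimal symmetric realization of $F$, and let $n_\pm:=\operatorname{ind}_\pm S$. Choose $0<b<a$ such that $\alpha S+H$ is invertible for $\alpha\in[0,b]\cup[a,\infty)$. Then $\operatorname{ind}_+(\alpha S+H)$ equals $n_-$ on $[0,b]$ and $n_+$ on $[a,\infty)$. In particular, $n_\pm\le r$.

Replace $S$, $H$ and $\mathcal C$ by
$$\operatorname{diag}(S,I_{r-n_+},-I_{r-n_-}),\qquad \operatorname{diag}(H,-aI_{r-n_+},bI_{r-n_-}),\qquad \begin{bmatrix}\mathcal C&0&0\end{bmatrix}.$$
This appends the blocks $(\alpha-a)I$ and $(b-\alpha)I$ to $\alpha S+H$. So $\mathcal A$ is still Hurwitz, $\operatorname{ind}_\pm S=r$, and $\operatorname{ind}_+(\alpha S+H)\le r$ for all $\alpha>0$.

Finally, subtract a small positive multiple of $I$ from $H$. The resulting function $F'$ is close to $F$ and uniformly positive real, and the added states remain decoupled. Moreover, we now have
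$$\operatorname{ind}_-(H+\alpha S)\ge r\qquad(\alpha>0). \tag{4.2}$$

*Step 2: Lemma 4.1 applies to $P:=SH_\times^{-1}S$ and $Q:=H$.*

Here $H_\times\le H$ is as in (2.3). The matrix $\mathcal A_\times:=S^{-1}H_\times$ is Hurwitz, since
$$\det(sS-H_\times)=\det(sS-H)\det\big(F_\infty^{-1}F'(s)\big).$$
By (4.1), $\operatorname{ind}_\pm H_\times=\operatorname{ind}_\pm H=r$.

For $t=\alpha^2>0$, a Schur complement, the inequality $H_\times\le H$, (4.1) and (4.2) give
$$r+\operatorname{ind}_-(Q-tP)=\operatorname{ind}_-\begin{bmatrix}H&\alpha S\\\alpha S&H_\times\end{bmatrix}\ge\operatorname{ind}_-(H+\alpha S)+\operatorname{ind}_-(H-\alpha S)\ge2r.$$

For $t=-\omega^2\le0$, we have $Q-tP=P(\mathcal A_\times\mathcal A+\omega^2I)$. The product $\mathcal A_\times\mathcal A$ is the passivity test matrix of [18]. Using $\operatorname{Re}F'(\mathrm i\omega)=F_\infty-\mathcal C\mathcal A(\mathcal A^2+\omega^2I)^{-1}\mathcal B>0$, we find
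$$\det(\mathcal A_\times\mathcal A+\omega^2I)=\det(\mathcal A^2+\omega^2I)\det\big(F_\infty^{-1}\operatorname{Re}F'(\mathrm i\omega)\big)\ne0.$$
Thus $Q-tP$ has the inertia of $H$ for all $t\le0$.

*Step 3: We read off the coefficients.*

Take $V$ from Lemma 4.1 and set $U:=H_\times^{-1}SV$. Then
$$U^\top SV=0,\qquad U^\top H_\times U=0,\qquad V^\top H_\times V\le V^\top HV<0.$$
The last two relations show that $\begin{bmatrix}U&V\end{bmatrix}$ is invertible. In this basis,
$$S=\begin{bmatrix}S_1&0\\0&S_2\end{bmatrix},\qquad H_\times=-\begin{bmatrix}0&L_1^\top\\L_1&D_{11}\end{bmatrix},$$
with $D_{11}>0$ and invertible $L_1$.

The invertible matrix $E:=\operatorname{diag}(-S_1,S_2)$ satisfies $E\mathcal A_\times+\mathcal A_\times^\top E=\operatorname{diag}(0,-2D_{11})\le0$. Since $\mathcal A_\times$ is Hurwitz, $E>0$. By changing the bases within $\operatorname{im}U$ and $\operatorname{im}V$, we may thus assume that $S_1=-I$ and $S_2=I$.

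Set $D_{22}:=F_\infty^{-1}$, $\begin{bmatrix}L_2&D_{21}\end{bmatrix}:=F_\infty^{-1}\mathcal C$ and $D_{12}:=D_{21}^\top$. By (2.3), $F'^{-1}$ is the right-hand side of (2.5). So (2.4) defines a system with the required transfer function and with $M,K>0$. Finally, $D>0$ because $D_{22}>0$ and
$$D_{11}-D_{12}D_{22}^{-1}D_{21}=-V^\top HV>0.\qquad∎$$

The last lemma shows that a small mass and a weak spring at the ports do not increase the error.

**Lemma 4.3.** *Let $G,F\in\mathcal F$, where $G(0)=G(\infty)=0$ and $F$ is uniformly positive real. Put $F^{[\delta]}:=(F^{-1}+\delta(s+s^{-1})I)^{-1}$. Then*
$$\limsup_{\delta\downarrow0}\|G-F^{[\delta]}\|_\infty\le\|G-F\|_\infty.$$

*Proof.* By compactness it suffices to bound the error along sequences $\delta_j\to0$ and $\omega_j\to\omega\in[0,\infty]$ with $\omega_j\in(0,\infty)$. If $0<\omega<\infty$, then $F^{[\delta_j]}(\mathrm i\omega_j)\to F(\mathrm i\omega)$, and we are done.

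Otherwise $G(\mathrm i\omega_j)\to0$. The Hermitian part of $F^{[\delta_j]}(\mathrm i\omega_j)^{-1}$ then converges to the real symmetric positive definite matrix $F(\mathrm i\omega)^{-1}$. A matrix with Hermitian part at least $\gamma I>0$ has an inverse of norm at most $\gamma^{-1}$. Hence
$$\limsup_j\|F^{[\delta_j]}(\mathrm i\omega_j)\|_2\le\|F(\mathrm i\omega)\|_2=\|F(\mathrm i\omega)-G(\mathrm i\omega)\|_2.\qquad∎$$

## 5. Optimal reduction of second order systems

We are now ready for the main results. Throughout this section, $r\ge0$ and $\eta>0$ are arbitrary.

**Theorem 5.1** ($H^\infty$ norm). *Let $G\in\mathcal M_n$ be stable.*

a) *Every $\tilde G\in\mathcal M_r$ satisfies $\|G-\tilde G\|_\infty\ge\tau_{r+1}(G)$.*

b) *The construction in Sections 3 and 4 yields a model of order $r+m$ with $\tilde M,\tilde D,\tilde K>0$ and*
$$\|G-\tilde G\|_\infty\le2\rho_r(G)+\eta.$$

c) *If the constant term of $G_\tau$ is chosen to minimize $\|G-G_\tau\|_\infty$, then this model also satisfies*
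$$\|G-\tilde G\|_\infty\le(16r+2)\,e_r(G)+\eta.$$

*Proof.* If $\tilde G$ is not stable, the error is infinite. Otherwise a) follows from Lemmas 2.3 a) and 2.2 a).

For b), take $\tau$ slightly larger than $\tau_{r+1}(G)$, so that $\kappa(G_\tau)\le r$. Let $\varepsilon$ be slightly larger than $\|G-G_\tau\|_\infty$. Since $G$ is positive real, the shifted function $F:=G_\tau+\varepsilon I$ is uniformly positive real. Moreover, $\kappa(F)\le r$ and $\|G-F\|_\infty<2\varepsilon$.

Choose $F'$ from Proposition 4.2 with $\|G-F'\|_\infty<2\varepsilon$, and take $M_0=K_0=\delta I$. By Lemma 4.3, $\tilde G:=F'^{[\delta]}$ has error less than $2\varepsilon$ for small $\delta$. Now b) follows from Theorem 3.2 b).

For c), let $G_*\in\mathcal M_r$ be stable with error $e$. By Lemma 2.2 b), $\sigma_{2r+1}(G)<\tau$, so $G_\tau$ has degree at most $2r$. Hence $G_\tau-G_*$ has degree at most $4r$ and Hankel norm at most $\tau+e$. By Theorem 3.1, a suitable symmetric constant term gives
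$$\|G-G_\tau\|_\infty\le e+4r(\tau+e).$$
Since $\tau_{r+1}(G)\le e_r(G)$, the right-hand side can be made arbitrarily close to a number not exceeding $(8r+1)e_r(G)$. We conclude as in b). ∎

Next we consider the gap metric $\delta_g$ used in [4]. It is the norm of the difference of the orthogonal projections onto the graphs $\{(u,y)\in H^2\times H^2:y=Gu\}$. For $G\in\mathcal M_n$ put
$$G_{\mathrm c}:=G(I+G)^{-1}.$$
This is the transfer function of (1.1) with damping matrix $D+BB^\top$. Since $G$ is positive real, $2G_{\mathrm c}-I$ is stable with norm at most one. The passage to this contraction is also the basis of [8].

**Theorem 5.2** (gap metric). *Let $G\in\mathcal M_n$, not necessarily stable.*

a) *Every $\tilde G\in\mathcal M_r$ satisfies $\delta_g(G,\tilde G)\ge\tau_{r+1}(G_{\mathrm c})$.*

b) *There is a model of order $r+2m$ with $\tilde M,\tilde D,\tilde K>0$ and $\delta_g(G,\tilde G)\le4\rho_r(G_{\mathrm c})+\eta$.*

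*Proof.* The unitary map $(u,y)\mapsto(u+y,y-u)/\sqrt2$ takes the graphs of $G$ and $\tilde G$ to the graphs of the contractions $\Theta:=2G_{\mathrm c}-I$ and $\tilde\Theta:=2\tilde G_{\mathrm c}-I$. Recall that the gap is the larger of the two directed gaps. Comparing $(v,\Theta v)$ with $(v,\tilde\Theta v)$ therefore gives $\delta_g\le\|\Theta-\tilde\Theta\|_\infty$.

Conversely, for each $v\in H^2$ there is a $w\in H^2$ with $\|(v-w,\Theta v-\tilde\Theta w)\|\le\sqrt2\,\delta_g\|v\|$. Then
$$\|(\Theta-\tilde\Theta)v\|\le\|\Theta v-\tilde\Theta w\|+\|v-w\|\le2\delta_g\|v\|.$$
Altogether,
$$\|G_{\mathrm c}-\tilde G_{\mathrm c}\|_\infty\le\delta_g(G,\tilde G)\le2\|G_{\mathrm c}-\tilde G_{\mathrm c}\|_\infty. \tag{5.1}$$
Since $\tilde G_{\mathrm c}\in\mathcal M_r$, statement a) follows from Theorem 5.1 a).

For b), let $\varepsilon>\rho_r(G_{\mathrm c})$. By Corollary 3.3 there is a $W\in\mathcal F$ with $\kappa(W)\le r$ and $\|G_{\mathrm c}-W\|_\infty<\varepsilon$. Put $W_1:=(W+\varepsilon I)/(1+2\varepsilon)$. From $\|2W-I\|_\infty<1+2\varepsilon$ we get
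$$\|2W_1-I\|_\infty<1,\qquad \|W_1-W\|_\infty<\varepsilon.$$
Hence $F:=-I-(W_1-I)^{-1}$ is uniformly positive real, and $F(I+F)^{-1}=W_1$. By Lemma 2.2 d), $\kappa(F)\le r+m$.

Choose $F'$ from Proposition 4.2 so close to $F$ that the uniformly positive real function $W':=(F'^{-1}+I)^{-1}$ satisfies $\|G_{\mathrm c}-W'\|_\infty<2\varepsilon$. Then $\tilde G:=F'^{[\delta]}$ is realized with order $r+2m$, and $\tilde G_{\mathrm c}=W'^{[\delta]}$. Lemma 4.3 and (5.1) give $\delta_g(G,\tilde G)<4\varepsilon$ for small $\delta$. ∎

For the impedance we obtain the exact optimum, with no loss in the order. In the notation of (2.4), a model of order $r+m$ has $m$ port coordinates and $r$ interior ones.

**Theorem 5.3** (Hankel norm). *Let (1.1) have $\operatorname{rank}B=m$ and stable interior impedance $Z$.*

a) *We have*
$$\inf\|Z-\tilde Z\|_{\mathrm H}=\tau_{r+1}(-Z),$$
*where the infimum is over all systems of the form (1.1) of order $r+m$ with $\operatorname{rank}\tilde B=m$ and stable interior impedance $\tilde Z$. The infimum does not change if we also require $\tilde D>0$, $\tilde M_0=M_0$ and $\tilde K_0=K_0$.*

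b) *There is a model of order $r+2m$ with $\tilde M,\tilde D,\tilde K>0$, $\tilde M_0=M_0$, $\tilde K_0=K_0$ and*
$$\|G^{-1}-\tilde G^{-1}\|_\infty\le2\rho_r(-Z)+\eta.$$

*Proof.* The inequality "$\ge$" in a) follows from Lemmas 2.3 b) and 2.2 a).

Conversely, let $W\in\mathcal F$ with $\kappa(W)\le r$. For $c>\|W\|_\infty$, the function $F:=c^{-1}I+c^{-2}W$ is uniformly positive real and satisfies $\kappa(F)\le r$. Moreover, $F^{-1}=cI-W+O(c^{-1})$ in $H^\infty$ as $c\to\infty$. Proposition 4.2, applied with the given $M_0$ and $K_0$, yields a model of order $r+m$ with $\tilde Z=F'^{-1}$. The Hankel norm ignores the term $cI$. So $\|Z-\tilde Z\|_{\mathrm H}$ can be made arbitrarily close to $\|Z+W\|_{\mathrm H}$, and a) follows from Corollary 3.3.

For b), let $\varepsilon>\rho_r(-Z)$, and choose $W\in\mathcal F$ with $\kappa(W)\le r$ and $\|Z+W\|_\infty<\varepsilon$. Then $\varepsilon I-W$ is uniformly positive real, and its distance from $Z$ is less than $2\varepsilon$. By Lemma 2.2 d), its inverse has index at most $r+m$. Apply Proposition 4.2 to this inverse. ∎

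**Remark 5.4.** The proof of Lemma 2.3 does not use $D\ge0$. The lower bound of Theorem 5.1 therefore also covers stable models with indefinite damping, such as those of [4].

There is also a lower bound for position outputs. The function $-B^\top(s^2M+sD+K)^{-1}B$ has the symmetric realization
$$S=-\begin{bmatrix}D&M\\M&0\end{bmatrix},\qquad H=\operatorname{diag}(K,-M),\qquad \mathcal C=\begin{bmatrix}B^\top&0\end{bmatrix}.$$
If it is stable, its index is thus at most $n$, and Lemma 2.2 a) applies. We do not prove an upper bound for position outputs.

## 6. Sharpness and the limits of projection methods

The first example shows that the lower bound $\tau_{r+1}$ cannot be replaced by $\sigma_{2r+1}$. It also shows that a doubling of the order, as it may occur in [4], is unavoidable in general.

**Example 6.1.** The scalar function
$$F(s)=2+\sum_{j=1}^k\frac1{s+j}-\sum_{j=k+1}^{2k}\frac1{s+j}$$
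is uniformly positive real. It has the minimal symmetric realization $S=\operatorname{diag}(I_k,-I_k)$, $H=-S\operatorname{diag}(1,\dots,2k)$, $\mathcal C=[1,\dots,1]$. Since $(k+\frac12)S+H>0$, we have $\tau_{2k}(F)>0$.

Take $F'$ from Proposition 4.2 with $\tau_{2k}(F')>0$. The functions $F'^{[\delta]}\in\mathcal M_{2k+1}$ have McMillan degree at most $2k+2$. As $\delta\to0$, they converge to $F'$ boundedly and pointwise on $\mathrm i\mathbb R\setminus\{0\}$, so their Hankel operators converge weakly. By the min-max principle, $G:=F'^{[\delta]}$ has $\tau_{2k}(G)>0$ for small $\delta$. With $r=2k-1$ we conclude that
$$e_r(G)\ge\tau_{r+1}(G)>0=\sigma_{r+4}(G).$$

The second example shows that the $m$ additional degrees of freedom in Theorem 5.1 b) cannot be omitted.

**Example 6.2.** For small $\theta>0$, let $d:=\theta/4$ and $F(s):=d(s+\theta)/(s^2+ds+1)$. For $\omega>0$ and $x:=(\omega-\omega^{-1})/d$,
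$$\Big|F(\mathrm i\omega)-\frac{1-\mathrm i\theta}{1+\mathrm ix}\Big|=\frac{\theta\,|1-\omega^{-1}|}{|1+\mathrm ix|}\le\frac{\theta^2}4.$$
As $x$ ranges over $\mathbb R$, the fraction traces the circle with center $(1-\mathrm i\theta)/2$ through the origin. Hence $\operatorname{Re}F(\mathrm i\omega)\ge-\theta^2/2$, and $F+\theta^2$ is uniformly positive real. Since $F$ has no real poles, (4.1) gives $\kappa(F)=1$.

Apply Proposition 4.2 to $F+\theta^2$, and Lemma 4.3 with the comparison function $F-F(0)/(s+1)$, where $F(0)=\theta^2/4$. This yields a stable $G\in\mathcal M_2$ with $\|G-F\|_\infty\le2\theta^2$. Thus $\tau_2(G)\le2\theta^2$. As $G$ has at most four nonzero Hankel singular values, $\rho_1(G)\le10\theta^2$.

For every stable $\tilde G\in\mathcal M_1$, the supremum and the infimum of $\operatorname{Im}\tilde G(\mathrm i\omega)$ over $\omega>0$ add up to zero. For $G$ they add up to $-\theta+O(\theta^2)$. Hence $e_1(G)\ge\theta/2-O(\theta^2)$, and $e_1/\rho_1$ is unbounded.

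Our reduced models are not obtained by projecting the coefficients of (1.1). The next theorem shows that this is necessary. It applies to all models of the form
$$\tilde G(s)=s\,\tilde C\big(s^2W^\top MV+sW^\top DV+\tilde K\big)^{-1}\tilde B, \tag{6.1}$$
with $V,W\in\mathbb R^{n\times r}$ and arbitrary real $\tilde K,\tilde B,\tilde C$. This includes all Galerkin and Petrov–Galerkin projections of (1.1). The proof uses the familiar fact that many weakly damped oscillators can imitate a damper; see, e.g., [15].

**Theorem 6.3.** *Let $q\in\mathbb N$ and $\eta\in(0,1)$. There is a system (1.1) with $m=1$ and $M,D,K>0$ such that*
$$\|G\|_\infty\le1+\eta,\qquad e_1(G)\le\eta,\qquad\sum_{i\ge3}\sigma_i(G)\le\eta,$$
*whereas every model (6.1) of order $r\le q$ satisfies $\sup_{\omega\in\mathbb R}|G(\mathrm i\omega)-\tilde G(\mathrm i\omega)|\ge1-\eta$.*

*Proof.* For $\varepsilon\ge0$ let
$$g_\varepsilon(s):=\frac{s}{(s+\varepsilon)^2+(s+\varepsilon)+1}.$$
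Then $g_\varepsilon\in\mathcal M_1$ and $\|g_\varepsilon\|_\infty\le1$.

*Step 1: For small $\varepsilon>0$, every function $sf(s^2+2\varepsilon s)$, with $f$ real rational of degree at most $q$, has distance at least $1-\eta/2$ from $g_\varepsilon$ on the imaginary axis.*

Otherwise there are counterexamples $f_j=a_j/b_j$ with $\varepsilon_j\to0$. Normalize the joint coefficient vector of $(a_j,b_j)$ and pass to a convergent subsequence. We obtain real polynomials $(a,b)\ne(0,0)$ with
$$|g_0(\mathrm i\omega)b(-\omega^2)-\mathrm i\omega\,a(-\omega^2)|\le(1-\eta/2)\,|b(-\omega^2)|\qquad(\omega\in\mathbb R).$$
In particular, $b\neq0$. Taking real parts gives $\operatorname{Re}g_0(\mathrm i\omega)\le1-\eta/2$ for all but finitely many $\omega$. This contradicts $g_0(\mathrm i)=1$.

*Step 2: Construction of $G$.*

Fix $\varepsilon$ as in Step 1. The Poisson formula for $g_0$, evaluated at $s+\varepsilon$, gives
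$$g_\varepsilon(s)=\int_0^\infty h_\omega(s)\,\mathrm d\mu(\omega),\qquad h_\omega(s):=\frac s{s^2+2\varepsilon s+\varepsilon^2+\omega^2},$$
with the probability measure $\mathrm d\mu=\frac2\pi\operatorname{Re}g_0(\mathrm i\omega)\,\mathrm d\omega$.

The map $\omega\mapsto h_\omega$ is bounded and continuous in $H^\infty$. Since $\Gamma_{h_\omega}$ has rank two, $\omega\mapsto\Gamma_{h_\omega}$ is bounded and continuous in the trace norm. So there is a finite sum $G=\sum_j\mu_jh_{\omega_j}$ with $\mu_j>0$ that approximates $g_\varepsilon$ within $\eta/2$ in both norms. As $\Gamma_{g_\varepsilon}$ has rank two, the three upper bounds follow.

The function $G$ is realized by
$$M=I,\qquad D=2\varepsilon I,\qquad K=\operatorname{diag}(\varepsilon^2+\omega_j^2),\qquad B=(\sqrt{\mu_j})_j.$$
Because $D=2\varepsilon M$, every model (6.1) has the form considered in Step 1. This gives the lower bound. ∎

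Consequently, no method of the form (6.1) obeys an error bound $c(r)\sum_{i>r}\sigma_i(G)$ or $c(r)\,e_r(G)$ for an $r\ge2$, however large $c(r)$ may be.

## 7. Numerical aspects

The supremum over $\alpha$ in (1.2) need not be computed by optimization. By (3.6), $\nu_G(\tau)$ is the maximum of the piecewise constant function $\alpha\mapsto\operatorname{ind}_+(\alpha S_{\mathrm s}+H_{\mathrm s})$. This function changes only where $-\alpha$ is an eigenvalue of $S_{\mathrm s}^{-1}H_{\mathrm s}$. Finitely many inertia computations thus give $\nu_G(\tau)$, and bisection in $\tau$ gives the values $\tau_j$.

In particular, if $S_{\mathrm s}^{-1}H_{\mathrm s}$ has no real eigenvalues, then (4.1) shows that $\nu_G(\tau)=k/2$. In this case each degree of freedom replaces two retained states.

**Numerical procedure: Second order Hankel norm approximation.**

**Inputs:** An asymptotically stable system (1.1), and a tolerance $\tau>0$ that is not a Hankel singular value.

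**Outputs:** A number $r$ such that no model of order less than $r$ has error at most $\tau$, and a model of order $r+m$ with $\tilde M,\tilde D,\tilde K>0$.

1) Compute a balanced symmetric realization (3.1). This requires one Lyapunov equation and one symmetric eigendecomposition.
2) Form $\hat S$ from (3.2), separate the stable part $F_{\mathrm s}$, and compute $r:=\nu_G(\tau)$ as above.
3) Choose a symmetric constant $F_0$ that minimizes $\|G-F_{\mathrm s}-F_0\|_\infty$, which is a convex problem. Choose $\varepsilon$ slightly above the minimum, and set $F:=F_{\mathrm s}+F_0+\varepsilon I$.
4) Extend the realization of $F$ as in Proposition 4.2. Obtain $V$ from the eigenvectors of $\mathcal A_\times\mathcal A$ as in Lemma 4.1, and read off $\tilde D$, $L_1$ and $L_2$.
5) Form (2.4) with $M_0=K_0=\delta I$, and decrease $\delta$ until the error is below $2\varepsilon$.

The minimum in 3) is at most $\tau+\sum_{\sigma_i<\tau}\sigma_i$. A small $\delta$ introduces fast modes; the variant in Theorem 5.3 b) avoids this parameter by keeping the original $M_0$ and $K_0$. We have not studied rounding errors or large-scale implementations.

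## 8. Conclusion

The values $\tau_j$ govern structure-preserving reduction of symmetric second order systems in the way the Hankel singular values govern unstructured reduction. They give the exact optimal Hankel norm error of the impedance. They also give lower and upper bounds in the $H^\infty$ norm and in the gap metric, with positive definite reduced coefficients.

As in Glover's theory, the upper bounds exceed the lower ones by a tail of Hankel singular values. We do not know whether this tail can be replaced by a constant multiple of $\sum_{j>r}\tau_j$. An upper bound of the same quality for position outputs is not obtained here either.

## References

[1] V. M. Adamyan, D. Z. Arov, M. G. Krein, Analytic properties of Schmidt pairs for a Hankel operator and the generalized Schur–Takagi problem, *Math. USSR Sb.* 15 (1971), 31–73.

[2] R. S. Beddig, P. Benner, I. Dorschky, T. Reis, P. Schwerdtner, M. Voigt, S. W. R. Werner, Structure-preserving model reduction for dissipative mechanical systems, arXiv:2010.06331.

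[3] Y. Chahlaoui, D. Lemonnier, A. Vandendorpe, P. Van Dooren, Second-order balanced truncation, *Linear Algebra Appl.* 415 (2006), 373–384.

[4] I. Dorschky, T. Reis, M. Voigt, Balanced truncation model reduction for symmetric second order systems – A passivity-based approach, arXiv:2006.09170.

[5] K. V. Fernando, H. Nicholson, On the structure of balanced and other principal representations of SISO systems, *IEEE Trans. Automat. Control* 28 (1983), 228–231.

[6] K. Glover, All optimal Hankel-norm approximations of linear multivariable systems and their $L^\infty$-error bounds, *Internat. J. Control* 39 (1984), 1115–1193.

[7] I. Gohberg, P. Lancaster, L. Rodman, *Matrices and Indefinite Scalar Products*, Birkhäuser, Basel, 1983.

[8] C. Guiver, M. R. Opmeer, Error bounds in the gap metric for dissipative balanced approximations, *Linear Algebra Appl.* 439 (2013), 3659–3698.

[9] C. Hartmann, V.-M. Vulcanov, C. Schütte, Balanced truncation of linear second-order systems: a Hamiltonian approach, *Multiscale Model. Simul.* 8 (2010), 1348–1367.

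[10] P. Lancaster, I. Zaballa, On the inverse symmetric quadratic eigenvalue problem, *SIAM J. Matrix Anal. Appl.* 35 (2014), 254–278.

[11] C.-K. Li, N.-S. Sze, Canonical forms, higher rank numerical ranges, totally isotropic subspaces, and matrix equations, *Proc. Amer. Math. Soc.* 136 (2008), 3013–3023.

[12] D. G. Meyer, S. Srinivasan, Balancing and model reduction for second-order form linear systems, *IEEE Trans. Automat. Control* 41 (1996), 1632–1644.

[13] T. Reis, T. Stykel, Balanced truncation model reduction of second-order systems, *Math. Comput. Model. Dyn. Syst.* 14 (2008), 391–406.

[14] S. Reiter, S. W. R. Werner, Data-driven balanced truncation for second-order systems with generalized proportional damping, arXiv:2506.10118.

[15] H. Sandberg, J.-C. Delvenne, J. C. Doyle, On lossless approximations, the fluctuation-dissipation theorem, and limitations of measurements, *IEEE Trans. Automat. Control* 56 (2011), 293–308.

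[16] A. van der Schaft, R. Sepulchre, T. Chaffey, Symmetry in linear physical systems, arXiv:2504.02062.

[17] P. Schwerdtner, M. Voigt, SOBMOR: Structured optimization-based model order reduction, arXiv:2011.07567.

[18] A. Semlyen, B. Gustavsen, A half-size singularity test matrix for fast and reliable passivity assessment of rational models, *IEEE Trans. Power Delivery* 24 (2009), 345–351.

[19] D. C. Youla, P. Tissi, $n$-port synthesis via reactance extraction, Part I, *IEEE Int. Convention Record* 14 (1966), 183–205.
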